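\documentclass[10pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Pl\"ucker--Clebsch bound for surfaces]
{A short proof of the Pl\"ucker--Clebsch bound for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth, irreducible complex surface of degree $d$ spanning $\Ps^r$, $r\geq 5$. Ciliberto and Di Gennaro proved that a general projection of $S$ to $\Ps^4$ has at most $\binom{d-2}{2}$ double points, and that this value is attained exactly by rational scrolls. We obtain the bound from the Pl\"ucker--Clebsch formula for curves by one application of the Hodge index theorem. The same argument gives the conjectured bound $\binom{d-2}{2}-g$, where $g$ is the sectional genus, and a partial result in higher dimension.
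\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\Ps^r$ be a smooth, irreducible, nondegenerate complex projective variety of dimension $n\geq 1$ and degree $d$, and assume $r\geq 2n+1$. Projecting $X$ to $\Ps^{2n}$ from a general centre identifies finitely many pairs of points, and each pair gives an \emph{improper double point} of the image. We denote by $\delta_X$ the number of these double points. Thus \emph{$2\delta_X$ is the number of ordered pairs $(x,y)$ of distinct points of $X$ such that the line $\langle x,y\rangle$ meets a given general linear space of codimension $2n+1$}. For a curve $C$ of genus $g$, this number is computed by the \emph{Pl\"ucker--Clebsch formula}
\begin{equation}\label{eq:PC}
\delta_C=\binom{d-1}{2}-g.
\end{equation}

In \S\ref{sec:proof} we give a new proof of the following result of Ciliberto and Di Gennaro (\cite{CDG}, Theorem 1.1).

\begin{theorem}\label{main}
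Every smooth, irreducible, nondegenerate projective surface $S\subset\Ps^r$ of degree $d$, with $r\geq 5$, satisfies
\begin{equation}\label{eq:main}
\delta_S\leq\binom{d-2}{2}.
\end{equation}
Equality holds if and only if $S$ is a rational scroll.
\end{theorem}

The proof in \cite{CDG}, which is the only one we know of, combines the theory of the adjunction mapping, the positivity of the normal bundle and Clifford's theorem. It distinguishes cases according to the arithmetic genus, the sectional genus and the index of speciality. We replace all this by the inequality
$$
\binom d2\,\delta_S\leq\delta_C^2,
$$
where $C$ is a general hyperplane section of $S$ (see Lemma \ref{key}). The point is that $2\binom d2$, $2\delta_C$ and $2\delta_S$ are the three intersection numbers of two divisors on one irreducible surface, that of the pairs of points identified by a general projection $S\to\Ps^2$. Together with \eqref{eq:PC}, this gives strict inequality in \eqref{eq:main} unless $C$ is rational, and that case is classical.

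The method has precedents. Kulikov \cite{Kulikov} applied the Hodge index theorem on the fibre product of two coverings of the plane, to curves lying over the branch curve, in his work on Chisini's conjecture. Proving an inequality between enumerative invariants by viewing them as intersection numbers of two nef divisors is an idea of Khovanskii and Teissier (see \cite{Laz}, \S1.6, and \cite{Huh}). We are not aware of an earlier application to the numbers $\delta_X$.

The last two sections are not needed for Theorem \ref{main}. In \S\ref{sec:high} we extend the argument to any dimension, where it gives the expected bound only if the sectional genus $g$ is large enough (see Proposition \ref{high}). In \S\ref{sec:sharp} we prove the inequality $\delta_S\leq\binom{d-2}{2}-g$ conjectured in \cite{CDG} (see Theorem \ref{sharp}).

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $C$ be a general hyperplane section of $S$ and let $g$ be its genus. Since $S$ is nondegenerate, $d\geq r-1\geq 4$.

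\begin{remark}\label{facts} We will use the following classical facts.

$(i)$ A \emph{scroll} is a $\Ps^1$--bundle over a smooth curve, embedded so that the fibres are lines. Its general hyperplane section is isomorphic to the base curve, and the scroll is \emph{rational} if this curve is $\Ps^1$. By Del Pezzo's theorem, a smooth nondegenerate surface of degree $d\geq 2$ in $\Ps^{d+1}$ is a rational scroll or the Veronese surface in $\Ps^5$ (see \cite{EH}).

$(ii)$ The \emph{double point formula} (see \cite{Fulton}, \S9.3) can be written as
\begin{equation}\label{eq:dp}
\delta_S=\binom{d-2}{2}+6\chi(\OO_S)-K_S^2-5g+2.
\end{equation}

$(iii)$ \emph{Bertini's theorem.} Let $f\colon V\to\Ps^r$ be a morphism from a smooth, irreducible, quasi-projective variety, and let $\Lambda$ be a general linear space of codimension $c$. Then $f^{-1}(\Lambda)$ is empty or smooth of codimension $c$. It is nonempty and irreducible if $c<\dim\overline{f(V)}$ (see \cite{Hart}, Theorem III.10.8, and \cite{Laz}, Theorem 3.3.1).

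$(iv)$ \emph{Hodge index theorem.} If $A$ and $B$ are divisors on a smooth, irreducible, projective surface and $B^2>0$, then $A^2B^2\leq(A\cdot B)^2$ (see \cite{Hart}, \S V.1).
\end{remark}

We begin with the classical case.

\begin{proposition}\label{rational}
If $g=0$, then either $S$ is a rational scroll and $\delta_S=\binom{d-2}{2}$, or $S$ is the Veronese surface and $\delta_S=\binom{d-2}{2}-1$.
\end{proposition}

\begin{proof}
Consider the sequence $0\to\OO_S(-1)\to\OO_S\to\OO_C\to0$. We have $H^1(\OO_S(-1))=0$ by Kodaira vanishing and $H^1(\OO_C)=0$, so $H^1(\OO_S)=0$. Twisting by $\OO_S(1)$ we get $h^0(\OO_S(1))=1+h^0(\OO_C(1))=d+2$. Hence $|\OO_S(1)|$ embeds $S$ in $\Ps^{d+1}$, and $S$ is a rational scroll or the Veronese surface by Remark \ref{facts}, $(i)$. In both cases $\chi(\OO_S)=1$, while $K_S^2$ is $8$ and $9$ respectively. Now apply \eqref{eq:dp}.
\end{proof}

As rational scrolls have $g=0$, Theorem \ref{main} is reduced to the next statement.

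\begin{proposition}\label{positive}
If $g\geq1$, then $\delta_S<\binom{d-2}{2}$.
\end{proposition}

It rests on the following lemma, which holds for every $g$.

\begin{lemma}\label{key}
One has $\binom d2\,\delta_S\leq\delta_C^2$.
\end{lemma}

\begin{proof}
We may assume $\delta_S>0$. The variety
$$
V=\{(x,y,p)\in S\times S\times\Ps^r\ :\ x\neq y,\ p\in\langle x,y\rangle\}
$$
is a $\Ps^1$--bundle over the complement of the diagonal in $S\times S$, so it is smooth and irreducible of dimension $5$. Its image under $f\colon(x,y,p)\mapsto p$ also has dimension $5$, because $\delta_S>0$ means that this image meets a general linear space of codimension $5$.

Let $\Lambda\subset\Ps^r$ be a general linear space of codimension $3$. It misses $S$, and we let $\pi\colon S\to\Ps^2$ be the projection from $\Lambda$. By Bertini's theorem, $W_0=f^{-1}(\Lambda)$ is a smooth irreducible surface. A line $\langle x,y\rangle$ joining two points of $S$ meets $\Lambda$ if and only if $\pi(x)=\pi(y)$, and then it does so in a single point. So the points of $W_0$ are the ordered pairs $(x,y)$ with $x\neq y$ and $\pi(x)=\pi(y)$.

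Resolving the singularities of the closure of $W_0$ in $S\times S\times\Lambda$, we get a smooth, irreducible, projective surface $W\supset W_0$ and two morphisms
$$
\alpha\colon W\to\Lambda,\qquad \beta\colon W\to\Ps^2,
$$
given on $W_0$ by $\alpha(x,y)=\langle x,y\rangle\cap\Lambda$ and $\beta(x,y)=\pi(x)=\pi(y)$. Let $A$ and $B$ be the pull-backs of a hyperplane under $\alpha$ and $\beta$. They move in base point free linear systems. Hence two general members, of the same system or one of each, meet transversally and away from $W\setminus W_0$, which has dimension at most $1$. So we can compute intersection numbers by counting pairs $(x,y)\in W_0$.

\smallskip
$(a)$ $B^2$ counts the pairs in a general fibre of $\pi$. Thus $B^2=d(d-1)$.

\smallskip
$(b)$ $A^2$ counts the pairs whose line meets a general subspace of codimension $2$ of $\Lambda$. As $\Lambda$ is general, this is a general subspace of codimension $5$ of $\Ps^r$. Thus $A^2=2\delta_S$.

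\smallskip
$(c)$ $A\cdot B$ counts the pairs which lie in a general hyperplane $H\supset\Lambda$ and whose line meets a general hyperplane $\Lambda'$ of $\Lambda$. As $\Lambda$ is general, $H$ is a general hyperplane of $\Ps^r$ and $\Lambda'$ is a general subspace of codimension $3$ of $H$. Thus $A\cdot B=2\delta_{S\cap H}=2\delta_C$.

\smallskip
The Hodge index theorem now gives $2\delta_S\cdot d(d-1)\leq(2\delta_C)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
If $g\geq1$, then $0\leq\delta_C\leq d(d-3)/2$ by \eqref{eq:PC}. Therefore Lemma \ref{key} yields
$$
\delta_S\leq\frac{d(d-3)^2}{2(d-1)}=\binom{d-2}{2}\cdot\frac{d^2-3d}{d^2-3d+2}<\binom{d-2}{2}.
$$
The proposition follows, and with it Theorem \ref{main}.
\end{proof}

\section{An extension to higher dimension}\label{sec:high}

Let $X\subset\Ps^r$ be as in the Introduction, with $n\geq2$, and let $C$ be a general curve section of $X$, of genus $g$. Ciliberto and Di Gennaro ask whether $\delta_X\leq\binom{d-n}{2}$, and they prove the strict inequality when $g>(n-1)(d-n)+\binom{n-1}{2}$ (\cite{CDG}, Proposition 3.4). We do not settle the question, but we can replace their condition by one that does not involve the degree.

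\begin{proposition}\label{high} With the above notation:

\smallskip
$(i)$ $\binom d2^{n-1}\delta_X\leq\delta_C^n$;

\smallskip
$(ii)$ if $3g\geq n^2-1$, then $\delta_X<\binom{d-n}{2}$.
\end{proposition}

\begin{proof}
$(i)$ Assume $\delta_X>0$ and repeat the construction of Lemma \ref{key}, with $\Lambda$ of codimension $n+1$. Now $V$ and its image have dimension $2n+1$, so we obtain a smooth, irreducible, projective variety $W$ of dimension $n$ with two base point free divisors $A$ and $B$. The same three counts give
$$
B^n=d(d-1),\qquad A^n=2\delta_X,\qquad A\cdot B^{n-1}=2\delta_C,
$$
where in the last one $H\supset\Lambda$ has codimension $n-1$ in $\Ps^r$. We conclude by the inequality $A^n(B^n)^{n-1}\leq(A\cdot B^{n-1})^n$, valid for nef divisors on an irreducible projective variety of dimension $n$ (\cite{Laz}, Theorem 1.6.1).

\smallskip
$(ii)$ Since $d\geq r-n+1\geq n+2$, we have $\frac{d-1}{d-n+1}\leq\frac{n+1}{3}$. The hypothesis then gives $g(d-n+1)\geq(n-1)(d-1)$, that is, $(d-1+g)(d-n+1)\geq d(d-1)$. By \eqref{eq:PC},
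$$
0\leq\frac{\delta_C}{\binom d2}=1-\frac{2(d-1+g)}{d(d-1)}\leq1-\frac{2}{d-n+1}.
$$
Hence, by $(i)$,
\[
\delta_X\leq\binom d2\Big(1-\frac{2}{d-n+1}\Big)^n<\binom d2\prod_{j=0}^{n-1}\Big(1-\frac{2}{d-j}\Big)=\binom{d-n}{2}.\qedhere
\]
\end{proof}

\section{A sharper inequality}\label{sec:sharp}

Going back to surfaces, we answer the case $n=2$ of the Question in \cite{CDG}, Remark 3.5, $(i)$. The bound with $g/2$ in place of $g$ is Theorem 4.1 of that paper.

\begin{theorem}\label{sharp}
Let $S$ be as in Theorem \ref{main}, with sectional genus $g$. Then
\begin{equation}\label{eq:sharp}
\delta_S\leq\binom{d-2}{2}-g,
\end{equation}
and the surfaces attaining equality are exactly the rational scrolls.
\end{theorem}

\begin{remark}\label{castelnuovo}
By \eqref{eq:PC}, inequality \eqref{eq:sharp} is equivalent to $\delta_C-\delta_S\geq d-2$. Since $C$ spans a space of dimension at least $4$, Castelnuovo's bound (see \cite{ACGH}, Chapter III, \S2) gives
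$$
g\leq\sum_{i\geq1}\max\{0,\,d-1-3i\}\leq\binom{d-3}{2}.
$$
Hence $\delta_C\geq2d-5$. Moreover $d\geq5$ if $g\geq1$, and $d\geq7$ if $g\geq3$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Set $N=\binom d2$, so that $N-\delta_C=d-1+g$. If both $\delta_C$ and $N-\delta_C$ are at least $t$, then Lemma \ref{key} gives
\begin{equation}\label{eq:t}
\delta_C-\delta_S\geq\frac{\delta_C(N-\delta_C)}{N}\geq t-\frac{t^2}{N}.
\end{equation}
By Remark \ref{castelnuovo} we may take $t=d-1$. Then $t^2<2N$, so the integer $\delta_C-\delta_S$ exceeds $d-3$. This proves \eqref{eq:sharp}.

In view of Proposition \ref{rational}, it remains to show that \eqref{eq:sharp} is strict when $g\geq1$. If $g\geq3$, then $d\geq7$ and we may take $t=d+2$. Then $t^2<4N$, and \eqref{eq:t} gives $\delta_C-\delta_S>d-2$.

For $g=1,2$ we follow the argument of \cite{CDG}, Remark 3.5, $(ii)$. By \eqref{eq:dp}, we must show that
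$$
\epsilon:=6\chi(\OO_S)-K_S^2-4g+2
$$
is negative. If $S$ is a scroll, then $\chi(\OO_S)=1-g$ and $K_S^2=8(1-g)$, so $\epsilon=-2g$. On a surface with $g\geq1$ which is not a scroll, $\OO_S(K_S+C)$ is globally generated (\cite{SVDV}, Theorem (0.1)), whence $0\leq(K_S+C)^2=K_S^2+4g-4-d$. Moreover $K_S\cdot C=2g-2-d<0$, so $h^0(\OO_S(K_S))=0$ and $\chi(\OO_S)\leq1$. Therefore $\epsilon\leq4-d<0$.
\end{proof}

\begin{remark}
A general projection of $S$ to $\Ps^3$ has $2(\delta_C-\delta_S)$ pinch points (see \cite{CDG}, Lemma 3.2 and Proposition 3.4, $(i)$). So Theorem \ref{sharp} says that there are at least $2d-4$ of them, with equality exactly for rational scrolls. As $d\geq r-1$, this sharpens, for smooth surfaces with $r\geq5$, the lower bound $2r-6$ of Cartisano and Patel \cite{CP}. Related bounds in terms of $r$ for the degree of the tangential variety are in \cite{CDG}, Lemma 4.4, and in \cite{HR}.
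\end{remark}

\end{document}
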